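\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title[Integral automorphisms: an elementary proof]{An elementary classification of the integral automorphisms of finite affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\F{\mathbb{F}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\ve{\mathbf{e}}
\def\vu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\vw{\mathbf{w}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vz{\mathbf{0}}
\DeclareMathOperator{\ag}{AG}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gl}{GL}

\begin{document}

\begin{abstract}
Kov\'acs, Kutnar, Ruff and Sz\H onyi determined the permutations of $\ag(n,q)$, $q$ odd and $n\ge 3$, that preserve integral distances. Their proof depends on the classification of finite simple groups. We give a short, self-contained proof by linear algebra and counting modulo $q$.
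\end{abstract}

\maketitle

\section{Introduction}
Let $q=p^h$ be a power of an odd prime $p$, and let $\square_q$ be the set of squares in $\F_q$, zero included. We identify the points of the affine space $\ag(n,q)$ with the row vectors in $V=\F_q^n$, and put
$$
\langle\vx,\vy\rangle=\vx\vy^T,\qquad Q(\vx)=\langle\vx,\vx\rangle,\qquad d(\vx,\vy)=Q(\vx-\vy).
$$
The \emph{distance} $d(\vx,\vy)$ is called \emph{integral} when it lies in $\square_q$. A permutation $\gamma$ of $V$ is an \emph{integral automorphism} if
$$
d(\vx,\vy)\in\square_q \iff d(\vx^\gamma,\vy^\gamma)\in\square_q
$$
for all $\vx,\vy\in V$. These permutations form a group $\aut(\F_q^n)$. It contains the translations, the multiplications by nonzero scalars, the orthogonal transformations, and the map $\sigma:(x_1,\ldots,x_n)\mapsto(x_1^p,\ldots,x_n^p)$.

For $n=2$ this group is known from the work of Kurz \cite{K}, Kiermaier and Kurz \cite{KK}, and Kov\'acs and Ruff \cite{KR}, and its elements need not be semiaffine. For $n\ge 3$, Kurz and Meyer \cite{KM} found its semiaffine elements, and Kov\'acs, Kutnar, Ruff and Sz\H onyi \cite{KKRS} showed that it has no others. The outcome is the following.

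\begin{thm}[Kov\'acs, Kutnar, Ruff and Sz\H onyi \cite{KKRS}]\label{T-main}
Let $q=p^h$ be odd and $n\ge 3$. A permutation of $\ag(n,q)$ is an integral automorphism if and only if it has the form
$$
\vx\mapsto a\vx^{\sigma^i}A+\vb
$$
with $a\in\F_q^\times$, $0\le i\le h-1$, $\vb\in\F_q^n$, and $A\in\gl(n,q)$ satisfying $AA^T=I$.
\end{thm}

The difficulty is to tell distance zero from the other integral distances. In \cite{KKRS} this is done with the O'Nan--Scott theorem, Guralnick's theorem on subgroups of prime power index \cite{G}, and Liebeck's list of affine groups of rank $3$ \cite{Lieb}; the last two rest on the classification of finite simple groups. The proof is then completed by Lester's theorem on cone preserving mappings \cite{Les} and the result of Kurz and Meyer. We know of no other proof in the literature.

Our aim is to prove Theorem~\ref{T-main} without any of these results. From \cite{KKRS} we keep the plan of showing first that distance zero is preserved. For $n=3$ it is enough to count common neighbours in the complement of the graph of integral distances; parameters of this kind were already studied in \cite{KM}. Such a count cannot work for even $n$, where the graph is strongly regular by a theorem of Korchm\'aros, Romaniello and Sz\H onyi \cite{KRS}. The new idea is to count, modulo $q$, the edges between one isotropic line and the image of another. This handles all $n\ge 4$ and all odd $q$ at once. The rest of the proof follows the classical route through light rays and parallelograms, which goes back to the work of Alexandrov \cite{A} and Zeeman \cite{Z} on real Minkowski space.

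\section{Proof of Theorem~\ref{T-main}}
From now on $n\ge 3$. The main step is to prove that every $\gamma\in\aut(\F_q^n)$ has the property
\begin{equation}\label{iff}
d(\vx,\vy)=0 \iff d(\vx^\gamma,\vy^\gamma)=0\qquad(\vx,\vy\in V).
\end{equation}

We first recall some standard facts on quadratic forms. A nondegenerate binary form over $\F_q$ is equivalent either to $x_1x_2$ or to the norm form of $\F_{q^2}$. Accordingly, it takes every nonzero value exactly $q-1$ times, or every nonzero value exactly $q+1$ times. By diagonalization, a nondegenerate form in two or more variables takes every value. A vector $\vu$ is \emph{isotropic} if $\vu\ne\vz$ and $Q(\vu)=0$. For such a vector we write
$$
P(\vu)=\{\vv : Q(\vv)=0,\ \langle\vu,\vv\rangle=1\}.
$$

\begin{lem}\label{L1}
A nondegenerate quadratic space $U$ over $\F_q$ of dimension at least $3$ contains isotropic vectors. If $\vu$ is any of them, and $P(\vu)$ and $\vu^\perp$ are formed in $U$, then
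\begin{enumerate}[(i)]
\item $P(\vu)$ spans $U$, and the additive group generated by $P(\vu)$ contains $\vu^\perp$;
\item if $\dim U\ge 4$, then $Q(\vy)\notin\square_q$ for some $\vy\in\vu^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\vx$ with $Q(\vx)\ne 0$ and $\vy\in\vx^\perp$ with $Q(\vy)=-Q(\vx)$. Then $\vx+\vy$ is isotropic.

Given $\vu$, choose $\ve$ with $\langle\vu,\ve\rangle=1$. Adding a multiple of $\vu$ to $\ve$, we arrange that $Q(\ve)=0$. The subspace $W=\{\vu,\ve\}^\perp$ is nondegenerate of dimension $\dim U-2$, which gives (ii). For $\vw\in W$ the vector $g(\vw)=\ve+\vw-\frac12Q(\vw)\vu$ lies in $P(\vu)$, and
\begin{gather*}
g(\vw)-g(-\vw)=2\vw,\\
g(\vw)+g(\vw')-g(\vw+\vw')-g(\vz)=\langle\vw,\vw'\rangle\vu.
\end{gather*}
So the additive group generated by $P(\vu)$ contains $W+\F_q\vu=\vu^\perp$. It also contains $\ve\notin\vu^\perp$, and (i) follows.
\end{proof}

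Call two points \emph{adjacent}, or \emph{neighbours}, if their distance is a nonsquare. Thus $\aut(\F_q^n)$ is the automorphism group of this adjacency relation. Let $m=(q-1)/2$ be the number of nonsquares, and note that $m$ is coprime to $q$.

A line $\ell=\va+\F_q\vu$ is \emph{isotropic} if $\vu$ is, and its \emph{tangent hyperplane} is then $T(\ell)=\va+\vu^\perp$. For any point $\vx$ we have
\begin{equation}\label{lin}
d(\vx,\va+t\vu)=d(\vx,\va)-2t\langle\vx-\va,\vu\rangle\qquad(t\in\F_q).
\end{equation}
As a function of $t$, this is constant if $\vx\in T(\ell)$, and is a permutation of $\F_q$ otherwise.

We say that a pair $(X,H)$ of point sets is \emph{balanced} if $X\subseteq H$, $|X|=q$, and
\begin{itemize}
\item each point of $H$ is adjacent to all points of $X$ or to none of them;
\item each point outside $H$ is adjacent to exactly $m$ points of $X$.
\end{itemize}
By \eqref{lin}, the pair $(\ell,T(\ell))$ is balanced for every isotropic line $\ell$, and hence so is its image under any integral automorphism.

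\begin{lem}\label{L2}
If $(X,H)$ is balanced and $\ell$ is an isotropic line, then
$$
|\ell\cap H|\equiv|X\cap T(\ell)|\pmod q.
$$
\end{lem}

\begin{proof}
Count the adjacent pairs in $\ell\times X$, first by the point of $\ell$ and then by the point of $X$. This gives
$$
m\big(q-|\ell\cap H|\big)\equiv m\big(q-|X\cap T(\ell)|\big)\pmod q,
$$
and $m$ can be cancelled.
\end{proof}

\begin{lem}\label{L3}
Property \eqref{iff} holds for every $\gamma\in\aut(\F_q^n)$.
\end{lem}

\begin{proof}
Since we may replace $\gamma$ by $\gamma^{-1}$, it suffices to show that a pair at distance zero is never mapped to a pair whose distance is a nonzero square.
\medskip

\noindent{\it Case 1.} $n\ge 4$.
\medskip

Suppose that such a pair exists. Composing $\gamma$ with a translation, we may assume that its image is $\{\vz,\vu\}$, where $Q(\vu)\ne 0$. The isotropic line through the original pair and its tangent hyperplane are mapped to a balanced pair $(X,H)$ with $\vz,\vu\in X$ and $|H|=q^{n-1}$.

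Let $\vv\in\vu^\perp$ be isotropic. We claim that $H$ is a union of lines of direction $\vv$. By Lemma~\ref{L1}(ii) there is $\vy\in\vv^\perp$ with $Q(\vy)\notin\square_q$. The quadratic polynomial $t\mapsto Q(\vy-t\vu)$ takes $m+1$ values, so its value is a square for some $t$, necessarily nonzero. Then $\vx=t^{-1}\vy$ is adjacent to $\vz$ but not to $\vu$. The same holds for every point of the line $\ell=\vx+\F_q\vv$, because $\vz$ and $\vu$ lie in $T(\ell)=\vv^\perp$. Hence $\ell\cap H=\emptyset$. By Lemma~\ref{L2}, $q$ divides $|X\cap\vv^\perp|$. This intersection contains $\vz$, so $X\subseteq\vv^\perp$.

Now let $\ell'$ be any line of direction $\vv$. The hyperplane $T(\ell')$ is a coset of $\vv^\perp$, so it contains $X$ or misses $X$. By Lemma~\ref{L2} again, $\ell'$ lies in $H$ or misses $H$. This proves the claim.

The space $\vu^\perp$ is nondegenerate of dimension $n-1\ge 3$, so by Lemma~\ref{L1} it is spanned by its isotropic vectors. Therefore $H$ is a union of cosets of $\vu^\perp$. But $\vz,\vu\in H$ lie in different cosets, whence $|H|\ge 2q^{n-1}$, a contradiction.
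\medskip

\noindent{\it Case 2.} $n=3$.
\medskip

Let $\vu\ne\vz$ with $Q(\vu)\in\square_q$. It is enough to show that the number $N$ of common neighbours of $\vz$ and $\vu$ is divisible by $q$ if and only if $Q(\vu)=0$. For each of the $m^2$ pairs $(r,s)$ of nonsquares we count the points $\vx$ with $Q(\vx)=r$ and $Q(\vx-\vu)=s$. They are the solutions of $Q(\vx)=r$ in the plane $\langle\vx,\vu\rangle=c$, where $c=(r-s+Q(\vu))/2$.

If $Q(\vu)=0$, this plane splits into $q$ lines of direction $\vu$, along which $Q(\vx+t\vu)=Q(\vx)+2ct$. Each line contains exactly one solution if $c\ne 0$, and $0$ or $q$ solutions if $c=0$. Thus $q\mid N$.

If $Q(\vu)\ne 0$, the plane consists of the points $t\vu+\vw$ with $t=c/Q(\vu)$ and $\vw\in\vu^\perp$, and the equation reads $Q(\vw)=r-t^2Q(\vu)$. The right side is nonzero, because $Q(\vu)$ is a square and $r$ is not. As $\vu^\perp$ is a nondegenerate plane, we get $N=m^2(q\pm 1)$, which is coprime to $q$.
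\end{proof}

\begin{lem}\label{L4}
Let $\gamma\in\aut(\F_q^n)$. If $\ell$ is an isotropic line, then so is $\ell^\gamma$, and $T(\ell)^\gamma=T(\ell^\gamma)$. Two isotropic lines are parallel if and only if their images are.
\end{lem}

\begin{proof}
All distances within $\ell$ vanish, and by \eqref{lin} a point at distance zero from two points of $\ell$ is at distance zero from all of them. By Lemma~\ref{L3}, the set $\ell^\gamma$ has the same two properties. After a translation we may assume that it contains $\vz$ and some $\vu\ne\vz$. Suppose that it also contains a point $\vw\notin\F_q\vu$. Then $Q(\vu)=Q(\vw)=\langle\vu,\vw\rangle=0$. Choose $\vy\in\vu^\perp\setminus\vw^\perp$. Adding a multiple of $\vw$ to $\vy$, we arrange that also $Q(\vy)=0$. Now $d(\vy,\vz)=d(\vy,\vu)=0$, while $d(\vy,\vw)=-2\langle\vy,\vw\rangle\ne 0$, a contradiction. So $\ell^\gamma=\F_q\vu$.

The equality $T(\ell)^\gamma=T(\ell^\gamma)$ holds because $T(\ell)$ is the set of points with $0$ or $q$ neighbours on $\ell$. Finally, two isotropic lines are parallel exactly when their tangent hyperplanes are equal or disjoint.
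\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The map displayed in the theorem turns a distance $\delta$ into $a^2\delta^{p^i}$, so it is an integral automorphism. Conversely, let $\gamma\in\aut(\F_q^n)$. Composing with a translation, we may assume that $\vz^\gamma=\vz$.
\medskip

\noindent{\it Step 1. $\gamma$ is additive.}
Let $\vu$ and $\vv$ be linearly independent isotropic vectors. By Lemma~\ref{L4}, the parallelogram $\vx$, $\vx+\vu$, $\vx+\vu+\vv$, $\vx+\vv$ is mapped to a nondegenerate parallelogram. Hence the function $\vx\mapsto(\vx+\vu)^\gamma-\vx^\gamma$ is invariant under translation by $\vv$. For fixed $\vu$, the admissible vectors $\vv$ include all nonzero multiples of the elements of $P(\vu)$, so they generate $V$ additively by Lemma~\ref{L1}(i). The function is therefore constant, that is, $(\vx+\vu)^\gamma=\vx^\gamma+\vu^\gamma$. Since every vector is a sum of isotropic ones, $\gamma$ is additive.
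\medskip

\noindent{\it Step 2. $\gamma$ is semilinear.}
Let $\vu$ be isotropic. By Lemma~\ref{L4}, the additive surjections $\vx\mapsto\langle\vx^\gamma,\vu^\gamma\rangle$ and $\vx\mapsto\langle\vx,\vu\rangle$ from $V$ to $\F_q$ have the same kernel. Hence
\begin{equation}\label{form}
\langle\vx^\gamma,\vu^\gamma\rangle=c_\vu\,\tau_\vu\big(\langle\vx,\vu\rangle\big)\qquad(\vx\in V)
\end{equation}
for some $c_\vu\in\F_q^\times$ and some additive permutation $\tau_\vu$ of $\F_q$ fixing $1$. If $\vx\in P(\vu)$, then $(t\vx)^\gamma$ is a multiple of $\vx^\gamma$ by Lemma~\ref{L4}. Applying \eqref{form} to $\vx$ and to $t\vx$, we find that
\begin{equation}\label{semi}
(t\vx)^\gamma=\tau_\vu(t)\,\vx^\gamma\qquad(t\in\F_q).
\end{equation}
By Step 1 and Lemma~\ref{L1}(i), \eqref{semi} then holds for all $\vx\in\vu^\perp$. As $n\ge 3$, any two of the hyperplanes $\vu^\perp$ share a nonzero vector, so $\tau=\tau_\vu$ does not depend on $\vu$. Since $\vu\in\vu^\perp$, we obtain $(t\vx)^\gamma=\tau(t)\vx^\gamma$ for all isotropic $\vx$, and by additivity for all $\vx\in V$. Computing $(st\vx)^\gamma$ in two ways shows that $\tau$ is multiplicative. Thus $\tau(t)=t^{p^i}$ for some $0\le i\le h-1$, and $\vx^\gamma=\vx^{\sigma^i}B$ for some $B\in\gl(n,q)$.
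\medskip

\noindent{\it Step 3. $B$ is a multiple of an orthogonal matrix.}
Fix an isotropic vector $\vu$ and put $c=c_\vu$. For $\vv\in P(\vu)$, equation \eqref{form} gives $c_\vv=\langle\vu^\gamma,\vv^\gamma\rangle=c$. So the identity
$$
\langle\vx^\gamma,\vy^\gamma\rangle=c\,\tau\big(\langle\vx,\vy\rangle\big)\qquad(\vx\in V)
$$
holds for all $\vy$ in the spanning set $P(\vu)$, and by semilinearity for all $\vy\in V$. On the standard basis it says that $BB^T=cI$. In particular $\gamma$ turns distance $1$ into distance $c$, so $c=a^2$ for some $a\in\F_q^\times$. The matrix $A=a^{-1}B$ satisfies $AA^T=I$, and $\vx^\gamma=a\vx^{\sigma^i}A$.
\end{proof}

\begin{rem}
Lemmas~\ref{L2} and~\ref{L3} replace all of the group theory in \cite{KKRS}. After Lemma~\ref{L3} one could finish as in that paper, by quoting \cite{Les} and \cite{KM}. Lemma~\ref{L4} and Steps 1--3 are included to make the proof independent of those two results as well.
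\end{rem}

\end{document}
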